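# A short proof that cyclic hypertoric algebras are Ozsváth–Szabó algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauda, Licata and Manion proved that the deformed hypertoric convolution algebras of cyclic hyperplane arrangements are isomorphic to the bordered algebras of Ozsváth and Szabó. We prove this directly from the definitions, using only determinants and basic facts about polyhedra. One isomorphism, defined on the untruncated Ozsváth–Szabó algebra, gives the left cyclic, right cyclic and unpolarized cases.

## 1. Introduction

**Known results.** Braden, Licata, Proudfoot and Webster [BLPW] attach an algebra $\widetilde B(\mathcal V)$ to a polarized hyperplane arrangement $\mathcal V$. Ozsváth and Szabó [OS] introduced algebras $\mathcal B(n,k)$ in their bordered approach to knot Floer homology. Lauda, Licata and Manion [LLM, Theorem 1.2] proved that, for cyclic arrangements, the former are idempotent truncations of the latter. Their precise statements are Theorems 4.9 and 4.13 and Corollary 4.10 of [LLM].

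Theirs is the only direct proof I know. It compares two quiver presentations by constructing maps in both directions, and it rests on three inputs:

1. The Gale duality theorem $\widetilde B(\mathcal V)\cong\widetilde A(\mathcal V^\vee)$ [BLPW, Theorem 4.14 and Corollary 4.15], which supplies the presentation of $\widetilde B(\mathcal V)$.
2. The Karp–Williams classification of chambers by sign variation [KW, Proposition 6.14], which builds on the Gantmakher–Krein theory of total positivity.
3. An extension of that classification to polarized arrangements, by adjoining a hyperplane [LLM, §3.2].

Together with [A, LP, MMW2], the theorem describes a partially wrapped Fukaya category of the complexified complement of a cyclic arrangement. Lee, Li, Liu and Mak [LLLM] later obtained this description for all simple polarized arrangements by symplectic methods. The present paper concerns the algebra isomorphism. Its symplectic consequence follows exactly as in [LLM].

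**What is new.** We prove the full theorem, over $\mathbb Z$ and with its multigradings and anti-involutions, without any of the three inputs. The proof also covers the untruncated algebra $\mathcal B(n,k)$, and it recovers the presentation of that algebra found in [MMW1].

The idea is that one condition governs both algebras. An idempotent of $\mathcal B(n,k)$ is a row of dots and holes, and a *separator* cuts the row into compartments with one hole each. Separators correspond to the vertices of a chamber, so they determine which monomials of $\widetilde B$ survive. In $\mathcal B(n,k)$, a path that avoids a separator consists of independent walks on intervals, and every other path is zero.

**Credit for ideas.** The dot pictures come from [OS], and Lemma 4 is a counterpart for paths of the "generating intervals" of [OS, Proposition 3.7]. Lemma 1 is the usual sign rule for an alternating oriented matroid, and the functional constructed in §6 is a lexicographic extension; see [BLSWZ]. Indexing chambers by their optimal vertices is standard and appears in [BLPW] and [LLM]. We prove all of these in the form needed.

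## 2. Definitions and statement

Fix $0\le k<n$, and put $m=n-k$ and $[n]=\{1,\dots,n\}$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. The support of $d\in\mathbb Z^n$ is $\operatorname{supp}d=\{i:d_i\ne0\}$. The definitions below are those of [LLM].

### The Ozsváth–Szabó algebra

Draw *regions* $0,\dots,n$ in a row, with *line* $i\in[n]$ between regions $i-1$ and $i$. A *state* is a $k$-element set $x$ of regions. The regions in $x$ contain *dots*, and the other $m+1$ regions contain *holes*. Let $X$ be the set of states, and put
$$X_l=\{x:n\notin x\},\qquad X_r=\{x:0\notin x\},\qquad X'=X_l\cap X_r.$$

Form a quiver with vertex set $X$. It has *loops* $U_1,\dots,U_n$ at every state. Its other arrows are *moves*, which exchange a dot with an adjacent hole. A move across line $i$ is called $R_i$ if the dot goes right and $L_i$ if the dot goes left. Paths are read from left to right, and $I_x$ is the trivial path at $x$.

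The algebra $\mathcal B=\mathcal B(n,k)$ is the path algebra over $\mathbb Z$ modulo the following relations, imposed wherever the paths exist.

- **(O1)** Each $U_i$ commutes with every arrow.
- **(O2)** $R_iL_i=U_i$ and $L_iR_i=U_i$.
- **(O3)** Moves across lines $i$ and $j$ commute if $|i-j|>1$.
- **(O4)** $R_iR_{i+1}=0$ and $L_{i+1}L_i=0$.
- **(O5)** $U_iI_x=0$ if $x$ has holes in both regions $i-1$ and $i$.

It is graded by $\deg R_i=\deg L_i=e_i$ and $\deg U_i=2e_i$. A path *avoids* a set of lines if the support of its degree is disjoint from that set. Reversing paths gives an anti-involution, which exchanges $R_i$ and $L_i$ and fixes $U_i$.

The truncations $\mathcal B_l(n,k)$, $\mathcal B_r(n,k)$ and $\mathcal B'(n,k)$ are the sums $\bigoplus I_x\mathcal BI_y$ over $x,y$ in $X_l$, $X_r$ and $X'$ respectively.

### Cyclic arrangements

Let $V\subset\mathbb R^n$ be a $k$-dimensional subspace, let $\eta\in\mathbb R^n/V$, and let $E=V+\eta$ be the corresponding affine subspace. For $\alpha\in\{\pm1\}^n$ and $S\subseteq[n]$, put
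$$\Delta_\alpha=\{p\in E:\alpha_ip_i\ge0\text{ for all }i\},\qquad H_S=\{p\in E:p_i=0\text{ for all }i\in S\}.$$
A functional $\xi\in V^*$ defines an affine function on $E$, up to an additive constant. Let $\mathcal P(\xi)$ be the set of $\alpha$ such that $\Delta_\alpha$ is nonempty and $\xi$ is bounded above on it. Let $\mathcal K$ be the set of $\alpha$ such that $\Delta_\alpha$ is nonempty and compact.

A subspace is *positive* if its Plücker coordinates are nonzero and all have the same sign. Let $q$ be the point of $E$ orthogonal to $V$. The arrangement $(V,\eta)$ is *cyclic* if $V$ and $V+\mathbb Rq$ are positive and $q_1>0$. For a cyclic arrangement, a polarization $\xi\in V^*$ is

- *left cyclic* if $\{(\xi(v),v):v\in V\}\subset\mathbb R^{n+1}$ is positive;
- *right cyclic* if $\{(v,(-1)^k\xi(v)):v\in V\}\subset\mathbb R^{n+1}$ is positive.

### The convolution algebra

Write $u_S=\prod_{i\in S}u_i$. For a set $Y$ of sign vectors, define
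$$\widetilde B_Y=\bigoplus_{\alpha,\beta\in Y}\widetilde R_{\alpha\beta},\qquad 
\widetilde R_{\alpha\beta}=\frac{\mathbb Z[u_1,\dots,u_n]}{(u_S:\Delta_\alpha\cap\Delta_\beta\cap H_S=\varnothing)}.$$
Let $f_{\alpha\beta}$ be the class of $1$ in $\widetilde R_{\alpha\beta}$. The product is $\mathbb Z[u_1,\dots,u_n]$-bilinear, is zero when the middle indices differ, and satisfies
$$f_{\alpha\beta}f_{\beta\gamma}=u_Tf_{\alpha\gamma},\qquad T=\{i:\alpha_i=\gamma_i\ne\beta_i\}.$$
It is well defined because $\Delta_\alpha\cap\Delta_\gamma\cap H_T\subseteq\Delta_\beta$. The grading is $\deg u_i=2e_i$ and $\deg f_{\alpha\beta}=\sum_{i:\alpha_i\ne\beta_i}e_i$. The anti-involution is $u^af_{\alpha\beta}\mapsto u^af_{\beta\alpha}$. The algebras of [LLM] are
$$\widetilde B(V,\eta,\xi)=\widetilde B_{\mathcal P(\xi)},\qquad \widetilde B'(V,\eta)=\widetilde B_{\mathcal K}.$$

A *monomial* $u^af_{\alpha\beta}$ is determined by $\alpha$, $\beta$ and its degree $d$. The defining ideals are monomial ideals, so the nonzero monomials form a $\mathbb Z$-basis. Since $\Delta_\alpha\cap\Delta_\beta=\Delta_\alpha\cap H_{\{i:\alpha_i\ne\beta_i\}}$, we have
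$$u^af_{\alpha\beta}\ne0\iff\Delta_\alpha\cap H_{\operatorname{supp}d}\ne\varnothing.\tag{1}$$

### The theorem

To a state $x$ attach the sign vector
$$\alpha(x)_i=(-1)^{\#\{r\in x\,:\,r<i\}}.$$
This vector determines $x\cap\{0,\dots,n-1\}$, and hence determines $x$ because $|x|=k$. A move across line $i$ changes only its $i$th sign. We abbreviate $\Delta_x=\Delta_{\alpha(x)}$ and $f_{xy}=f_{\alpha(x)\alpha(y)}$.

**Theorem.** *Let $(V,\eta)$ be any cyclic arrangement.*

**(a)** *There is an isomorphism of $\mathbb Z^n$-graded $\mathbb Z$-algebras $\Phi:\mathcal B(n,k)\to\widetilde B_{\alpha(X)}$, intertwining the anti-involutions, given by*
$$I_x\mapsto f_{xx},\qquad U_iI_x\mapsto u_if_{xx},\qquad(\text{move from }x\text{ to }y)\mapsto f_{xy}.$$

**(b)** *We have $\mathcal P(\xi)=\alpha(X_l)$ for left cyclic $\xi$, and $\mathcal P(\xi)=\alpha(X_r)$ for right cyclic $\xi$. Also $\mathcal K=\alpha(X')$.*

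*Consequently $\Phi$, which does not depend on $\xi$, restricts to isomorphisms*
$$\begin{aligned}
\mathcal B_l(n,k)&\cong\widetilde B(V,\eta,\xi)&&(\xi\text{ left cyclic}),\\
\mathcal B_r(n,k)&\cong\widetilde B(V,\eta,\xi)&&(\xi\text{ right cyclic}),\\
\mathcal B'(n,k)&\cong\widetilde B'(V,\eta).
\end{aligned}$$

Beyond linear algebra, we use two textbook facts about a nonempty polyhedron contained in an orthant [S, Chapters 7–8]. Every nonempty face contains a vertex, and an affine function that is bounded above attains its maximum at a vertex.

## 3. Separators and faces

Let $h_0<\dots<h_m$ be the positions of the holes of a state $x$. A *separator* of $x$ is a set of lines $C=\{c_1<\dots<c_m\}$ such that
$$h_{j-1}<c_j\le h_j\qquad(1\le j\le m).$$
Equivalently, $C$ cuts the row into $m+1$ *compartments*, each containing exactly one hole.

Write $M_J$ for the maximal minor of a matrix $M$ on the rows $J$. Choose a matrix $A$ whose columns are a basis of $V$, with all $A_Z>0$. (An empty determinant is $1$.) For each $k$-subset $Z\subset[n]$, the functions $(p_z)_{z\in Z}$ are affine coordinates on $E$. Let $p^Z$ be their common zero. A vertex of any $\Delta_\alpha$ has at least $k$ zero entries, so it is one of the points $p^Z$.

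**Lemma 1.** *For $i\notin Z$, the entry $p^Z_i$ is nonzero and has sign $(-1)^{\#\{z\in Z\,:\,z<i\}}$.*

*Proof.* The maximal minors of $[\,q\mid A\,]$ are nonzero and have a common sign. Those of $[\,e_1\mid A\,]$ are nonnegative, since each is zero or a maximal minor of $A$. The Cauchy–Binet formula and $A^Tq=0$ give
$$\sum_J[\,e_1\mid A\,]_J\,[\,q\mid A\,]_J=\det\begin{pmatrix}q_1&e_1^TA\\0&A^TA\end{pmatrix}=q_1\det(A^TA)>0.$$
So the common sign is positive. Replacing $q$ by $p^Z$ changes no maximal minor, because $p^Z-q\in V$. Expanding along the first column gives
$$0<[\,p^Z\mid A\,]_{Z\cup\{i\}}=(-1)^{\#\{z\in Z\,:\,z<i\}}\,p^Z_i\,A_Z.\qquad\square$$

**Lemma 2.** *We have $p^Z\in\Delta_x$ if and only if $[n]\setminus Z$ is a separator of $x$. Hence $\Delta_x\cap H_S\ne\varnothing$ if and only if $S$ is disjoint from some separator of $x$.*

*Proof.* Write $[n]\setminus Z=\{c_1<\dots<c_m\}$, and let $g_j$ be the number of holes of $x$ to the left of line $c_j$. Then $\alpha(x)_{c_j}=(-1)^{c_j-g_j}$. By Lemma 1, $p^Z_{c_j}$ has sign $(-1)^{c_j-j}$. So $p^Z\in\Delta_x$ if and only if $g_j\equiv j\pmod2$ for all $j$. These congruences make every inequality in
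$$0\le g_1\le\dots\le g_m\le m+1$$
strict. They therefore hold exactly when $g_j=j$ for all $j$, which is the separator condition.

For the second claim, the face $\Delta_x\cap H_S$ is nonempty if and only if it contains some $p^Z$. By Lemma 1, $p^Z\in H_S$ if and only if $S\subseteq Z$. $\square$

## 4. Separators and paths

We view a path as a motion of the holes. Each move takes one hole one step, and the holes keep their order.

**Lemma 3.** *Let $C$ be a separator of $x$. Two paths from $x$ to $y$ that avoid $C$ and have the same degree are equal in $\mathcal B$.*

*Proof.* In such a path each hole stays in its compartment. Bring the loops to the front by (O1). Moves in different compartments commute by (O3), so we may sort the moves by compartment, from left to right.

In each compartment we now have a walk of one hole on an interval. Whenever a step is immediately reversed, replace the two steps by a loop using (O2), and bring that loop to the front. A walk on an interval with no reversal goes straight from its start to its end. Thus the path equals $U^a\gamma$, where the path $\gamma$ depends only on $x$ and $y$. The degree then determines $a$. $\square$

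**Lemma 4.** *A path $w$ that starts at $x$ and is nonzero in $\mathcal B$ avoids some separator of $x$.*

*Proof.* Suppose that $w$ contains a loop $U_i$, and that at some moment a hole is adjacent to line $i$. Slide the loop to that moment by (O1). Since $w\ne0$, relation (O5) shows that there is a dot on the other side of line $i$. So (O2) replaces the loop by two moves. This preserves the degree and lowers the number of loops. After repeating it, we may assume:

$(*)$ If $U_i$ occurs in $w$, then no hole is ever adjacent to line $i$.

We claim that *no region is visited by two different holes*, counting initial positions as visits. Otherwise some region $r$ is vacated by one hole and next entered by another. In between, a dot sits at $r$, and the first hole remains the nearest hole to $r$ on its side. So the second hole arrives from the other side. Hence $w$ contains a subpath
$$R_r\,v\,R_{r+1}\qquad\text{or}\qquad L_{r+1}\,v\,L_r,$$
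where $v$ has no move across line $r$ or line $r+1$.

Move the loops out of $v$ by (O1). By (O3), what remains is a product of two commuting words: $v_-$, with moves across lines $\le r-1$, and $v_+$, with moves across lines $\ge r+2$. By (O3) and (O4),
$$R_r\,v_+v_-\,R_{r+1}=v_+\,R_rR_{r+1}\,v_-=0,\qquad L_{r+1}\,v_-v_+\,L_r=v_-\,L_{r+1}L_r\,v_+=0.$$
This contradicts $w\ne0$ and proves the claim.

For $1\le j\le m$, let $c_j-1$ be the rightmost region visited by the hole that starts at $h_{j-1}$. By the claim this hole never reaches $h_j$, so $h_{j-1}<c_j\le h_j$. Thus $\{c_1,\dots,c_m\}$ is a separator of $x$.

This hole does not cross line $c_j$. No other hole does either, since it would have to visit region $c_j-1$. Finally, $U_{c_j}$ does not occur in $w$, by $(*)$. So $w$ avoids the separator. $\square$

## 5. Proof of part (a)

The stated formulas define a graded homomorphism $\Phi$ on the path algebra. It sends a path $w$ from $x$ to $y$ to the monomial $u^af_{xy}$ of the same degree. By (1) and Lemma 2,
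$$\Phi(w)\ne0\iff w\text{ avoids some separator of }x.\tag{2}$$

**The relations hold.** Each of (O1)–(O3) equates two paths with the same endpoints and degree, and such paths have the same image. Each path in (O4) and (O5) involves a line lying between two adjacent holes of its initial state. That line belongs to every separator of the state, so the path maps to zero by (2). Thus $\Phi$ descends to $\mathcal B$. It intertwines the anti-involutions on generators, and hence everywhere.

**Injectivity.** Both algebras are direct sums of pieces indexed by two states and a degree, and $\Phi$ respects these decompositions. Suppose the piece $(I_x\mathcal BI_y)_d$ is nonzero. It is spanned by paths, so by Lemma 4 some separator of $x$ is disjoint from $\operatorname{supp}d$. By Lemma 3, all the paths spanning the piece are equal. By (2), their common image is a member of the monomial $\mathbb Z$-basis. So $\Phi$ is injective on the piece.

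**Surjectivity.** Suppose $f_{xy}\ne0$. Then $\Delta_x\cap\Delta_y$ is a nonempty face of $\Delta_x$, so it contains some $p^Z$. By Lemma 2, $x$ and $y$ have a common separator. In each compartment, walk the hole straight from its position in $x$ to its position in $y$. The resulting path crosses each line at most once, so its image is $f_{xy}$. Adding loops gives every monomial $u^af_{xy}$. $\square$

## 6. Proof of part (b)

For $\xi\in V^*$, let $\widehat A$ be $A$ with an extra top row, numbered $0$, listing the values of $\xi$ on the columns of $A$. Then $\xi$ is left cyclic exactly when all maximal minors of $\widehat A$ are positive. Moving the last row of a $k\times k$ determinant to the top multiplies it by $(-1)^{k-1}$. Hence *$\xi$ is right cyclic if and only if $-\xi$ is left cyclic*. It therefore suffices to compute $\mathcal P(\xi)$ and $\mathcal P(-\xi)$ for left cyclic $\xi$, and to compute $\mathcal K$.

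**Bounded chambers.** Let $\xi$ be left cyclic, let $Z=\{z_1<\dots<z_k\}\subset[n]$, and let $p\in E$. For $v=p-p^Z$, the column $\widehat v=(\xi(v),v)$ lies in the column span of $\widehat A$. So $[\,\widehat v\mid\widehat A\,]_{\{0\}\cup Z}=0$. Expanding along the first column gives
$$\xi(p^Z)-\xi(p)=\sum_{j=1}^k\lambda_j\,(-1)^jp_{z_j},\qquad\lambda_j=\frac{\widehat A_{\{0\}\cup Z\setminus\{z_j\}}}{A_Z}>0.\tag{3}$$

Suppose $p^Z\in\Delta_\alpha$. Then $\Delta_\alpha$ is contained in the cone $\{p\in E:\alpha_zp_z\ge0\text{ for }z\in Z\}$. By Lemma 1, it agrees with this cone near $p^Z$. So (3) shows that $p^Z$ maximizes $\xi$ on $\Delta_\alpha$ exactly when $\alpha_{z_j}=(-1)^j$ for all $j$. It minimizes $\xi$ exactly when $\alpha_{z_j}=(-1)^{j-1}$ for all $j$.

The condition $p^Z\in\Delta_\alpha$ prescribes the remaining signs of $\alpha$, by Lemma 1. Altogether,
$$\begin{aligned}
p^Z\text{ is a maximum point of }\xi\text{ on }\Delta_\alpha&\iff\alpha=\alpha(\{z_1-1,\dots,z_k-1\}),\\
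p^Z\text{ is a minimum point of }\xi\text{ on }\Delta_\alpha&\iff\alpha=\alpha(\{z_1,\dots,z_k\}).
\end{aligned}$$
As $Z$ varies, these states range over $X_l$ and $X_r$ respectively. Finite extrema are attained at vertices, so
$$\mathcal P(\xi)=\alpha(X_l),\qquad\mathcal P(-\xi)=\alpha(X_r).$$

**Compact chambers.** A left cyclic $\xi$ always exists: take $\xi(v)=\sum_i(-\varepsilon)^{i-1}v_i$ with $\varepsilon>0$ small. Indeed, for a $(k-1)$-subset $J\subset[n]$, the minor $\widehat A_{\{0\}\cup J}$ is a polynomial in $\varepsilon$. Its lowest term is $\varepsilon^{i-1}A_{J\cup\{i\}}>0$, where $i=\min([n]\setminus J)$.

Clearly $\mathcal K\subseteq\mathcal P(\xi)\cap\mathcal P(-\xi)$. Conversely, let $\alpha$ lie in this intersection, and let $p^Z$ maximize $\xi$ on $\Delta_\alpha$. On $\Delta_\alpha$, the left side of (3) is bounded and the right side equals $\sum_j\lambda_j|p_{z_j}|$. The $p_{z_j}$ are coordinates on $E$, so $\Delta_\alpha$ is compact. Since $x\mapsto\alpha(x)$ is injective,
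$$\mathcal K=\alpha(X_l)\cap\alpha(X_r)=\alpha(X').$$
This completes the proof of the theorem. $\square$

## 7. The original definition of Ozsváth and Szabó

Like [LLM], we defined $\mathcal B$ by the quiver presentation of [MMW1]. The theorem also shows that this presentation agrees with the definition in [OS], so that comparison is not a hidden input.

For states $x,y$, put
$$\delta_i(x,y)=\bigl|\#\{r\in x:r<i\}-\#\{r\in y:r<i\}\bigr|.$$
The original construction, taken over $\mathbb Z$, starts from the free $\mathbb Z[U_1,\dots,U_n]$-module on symbols $F_{xy}$ of degree $\delta(x,y)$. The product $F_{xy}F_{yz}$ is the monomial $U^aF_{xz}$ of degree $\delta(x,y)+\delta(y,z)$. One identifies $I_x$ with $F_{xx}$ and a move from $x$ to $y$ with $F_{xy}$, and then imposes (O4) and (O5). Call the result $\mathcal B^{\rm OS}$.

The integer $\delta_i(x,y)$ is odd exactly when $\alpha(x)_i\ne\alpha(y)_i$. So we may send each path or monomial to the monomial with the same endpoints and degree. This factors $\Phi$ into homomorphisms
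$$\mathcal B\longrightarrow\mathcal B^{\rm OS}\longrightarrow\widetilde B_{\alpha(X)}.$$

The first map is onto. To see this, match the dots of $x$ and $y$ in order. Move the dots that must go right to their destinations, rightmost first. Then move those that must go left, leftmost first. Because the matching preserves order, no line is crossed in both directions. So this path has degree $\delta(x,y)$ and maps to $F_{xy}$.

Since the composite $\Phi$ is an isomorphism, both maps are isomorphisms.
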